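# Hofer's length spectrum of hypersurface complements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate, up to explicit constants, the Hofer energy needed to carry a symplectic ball of capacity $A$ along a loop in the complement $M$ of an arbitrary hypersurface in $\mathbb{CP}^n$. For $A\le n/(n+1)$ this energy is at most $2n-1$ for all loops, although the ball is nondisplaceable once $A>1/2$. For $A>n/(n+1)$ it is comparable to the conjugation-invariant word norm on $\pi_1(M)$. In this range every homogeneous quasimorphism on $\pi_1(M)$ is induced, through trajectories of invariant balls, by a Hofer-Lipschitz and $C^0$-continuous quasimorphism on $\mathrm{Ham}(M)$.

## 1. Introduction and results

Let $(M,\omega)$ be a connected open symplectic manifold of dimension $2n$, and let $\mathrm{Ham}(M)$ be the group of time-one maps of compactly supported Hamiltonians. The *length* of a Hamiltonian is $\int_0^1(\max H_t-\min H_t)\,dt$. The Hofer norm $\|\phi\|$ is the infimum of the lengths of Hamiltonians generating $\phi$.

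A *ball of capacity $A$* is a symplectically embedded copy $B\subset M$ of $\{\pi|z|^2\le A\}\subset\mathbb C^n$. Suppose that $\phi(B)=B$. Follow a point of $B$ under a Hamiltonian isotopy from the identity to $\phi$, and close up its path inside $B$. The resulting conjugacy class in $\pi_1(M)$ is the *trajectory* $\operatorname{traj}_B(\phi)$. It does not depend on the isotopy, because the orbits of a compactly supported loop are contractible. *Hofer's length spectrum* is
$$l_A(\alpha)=\inf\{\|\phi\| : \phi(B)=B \text{ and } \operatorname{traj}_B(\phi)=\alpha \text{ for some ball } B \text{ of capacity } A\}.$$

This invariant originates in a question of Le Roux [LR]. Khanevsky [Kh1, Kh2] studied it on surfaces. For a punctured sphere of area one he showed that $l_A$ is bounded when $A\le 1/2$, and that its homological version is comparable to a norm when $A>1/2$. He left open the classes in the commutator subgroup, and observed that his methods break down in higher dimensions because of the symplectic camel [Kh2, §§4.2–4.3].

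We treat all homotopy classes in all dimensions. Normalize the Fubini–Study form $\omega$ on $X=\mathbb{CP}^n$ so that lines have area one. Let $K\subset X$ be a reduced algebraic hypersurface of degree $k$, with arbitrary singularities, and put
$$M=X\setminus K,\qquad G=\pi_1(M).$$
For $n=1$ these are the punctured spheres. A *meridian* is an element of $G$ freely homotopic to the boundary of a small complex disk transverse to $K$ at a smooth point. The meridians form finitely many conjugacy classes and generate $G$. Let $|\alpha|$ be the word length with respect to all meridians and their inverses. Write $x_+=\max(x,0)$.

**Theorem 1.** *For all $0<A<1$ and $\alpha\in G$,*
$$\frac{2}{nk}\big((n+1)A-n\big)_+\,|\alpha|\ \le\ l_A(\alpha)\ \le\ \big((n+1)A-n\big)_+\,|\alpha|+2n-1 .$$

Thus $l_A$ is unbounded exactly when $A>n/(n+1)$ and the norm $|\cdot|$ is unbounded. On a surface, the critical area is also the threshold for displaceability, and it is half of the total area. Neither description survives for $n\ge2$. Balls with $1/2<A\le n/(n+1)$ are nondisplaceable by Gromov's two-ball theorem [Gr], yet the spectrum is bounded. The critical ball occupies the fraction $(n/(n+1))^n<1/2$ of the volume.

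The next result provides nonabelian rotation numbers. The manifold $M$ is the interior of a compact manifold with boundary, and $C^0$-convergence will mean uniform convergence on the latter.

**Theorem 2.** *Let $n/(n+1)<A<1$. For every homogeneous quasimorphism $q:G\to\mathbb R$ there is a function $\rho_q:\mathrm{Ham}(M)\to\mathbb R$ such that:*

- *$\rho_q$ is a homogeneous quasimorphism;*
- *$\rho_q$ is Hofer-Lipschitz and $C^0$-continuous;*
- *if $\phi$ has an invariant ball $B$ of capacity at least $A$, then $\rho_q(\phi)=q(\operatorname{traj}_B(\phi))$.*

Every class occurs as a trajectory by Theorem 1, so linearly independent $q$ give linearly independent $\rho_q$. For example, let $K\subset\mathbb{CP}^2$ be Zariski's sextic with six cusps on a conic. Then $G=\mathbb Z/2*\mathbb Z/3$ [Di]. Here $H_1(M)$ is finite, but the $\rho_q$ span an infinite-dimensional space.

For $n=1$ the group $G$ is free, and each nontrivial element is detected by a homogeneous quasimorphism [Br]. So for $A>1/2$ every nontrivial class, including those in the commutator subgroup, has positive stable Hofer length.

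The phenomenon is not confined to groups of algebraic origin.

**Theorem 3.** *Let $n\ge3$ and $n/(n+1)<A<1$. Every finitely presented group is the fundamental group of a domain in $\mathbb{CP}^n$ for which $l_A$ is bi-Lipschitz equivalent to the word length with respect to all conjugates of a finite generating set.*

The closest earlier work on the lower bound is the solution of the equator conjecture by Polterovich and Shelukhin [PS]. They use Hofer energy to bound the intersection number of a Floer strip with the discriminant in $\mathrm{Sym}^4S^2=\mathbb{CP}^4$, and they turn the intersections into a factorization of a braid. Lemma 6 below is this mechanism. The weighting of the action by intersections with a divisor appears in [CHMSS], and was applied to linking numbers in [Mo].

Quasimorphisms that are both Hofer-Lipschitz and $C^0$-continuous were known in higher dimensions, for instance on balls [EPP] and on some quadrics [Ka]. The classical way of passing from $\pi_1(M)$ to $\mathrm{Ham}(M)$, by averaging $q$ over trajectories, does not give Hofer continuity [Kh3]. Instead, we add $q$ to the Floer action and adapt the duality argument of Entov and Polterovich [EP]. The other new ingredients are the construction that reaches the exact threshold $n/(n+1)$ and the treatment of arbitrarily embedded balls.

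Section 2 proves the upper bound in Theorem 1. Section 3 proves the lower bound and Theorem 2. Section 4 proves Theorem 3 and lists what remains open.

## 2. Upper bounds

We begin with a union of hyperplanes in a pencil. The ball then decomposes into a family of disks lying in punctured spheres. The small disks are displaceable, so they are cheap to transport. Each large disk lies in one of $n-1$ regions which the whole ball can be made to avoid. These two cases exhaust the family when $A<n/(n+1)$.

### 2.1. Hyperplanes in a pencil

Put $\mu_j=\pi|z_j|^2$ and $\tau=\mu_2+\dots+\mu_n$. Let $Y=\{\mu_1+\tau<1\}\subset\mathbb C^n$. The function
$$\zeta=z_1/\sqrt{1-\tau}$$
takes values in the open disk $U=\{\pi|\zeta|^2<1\}$. Write $U(a)=\{\pi|\zeta|^2\le a\}$. If $\lambda$ is the radial primitive of the area form on $U$, then the symplectic form of $Y$ is
$$d\big((1-\tau)\lambda\big)+\sum_{j\ge2}dx_j\wedge dy_j .$$

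Call a Hamiltonian $F$ *invariant* if it is invariant under the rotations of $z_2,\dots,z_n$. Its flow then preserves $\mu_2,\dots,\mu_n$. On each of their common levels it covers the flow of $F/(1-\tau)$ on $U$.

Let $Z\subset U$ consist of $k-1$ points. Put $S=U\setminus Z$ and $Y_Z=\{\zeta\in S\}$. The group $\pi_1(Y_Z)=\pi_1(S)$ is generated by simple loops $x_1,\dots,x_k$ around the $k$ ends of $S$.

**Proposition 4.** *Let $0<A<1$ and $\varepsilon_0>0$. There are a relatively compact open set $W\subset Y_Z$ and a ball $B\subset W$ of capacity $A$ with the following property. Every product $\alpha$ of $N$ conjugates of the $x_j^{\pm1}$ is the trajectory of some $\phi\in\mathrm{Ham}(W)$ which preserves $B$ and satisfies*
$$\|\phi\|\le\big((n+1)A-n+\varepsilon_0\big)_+N+2n-1.$$

*Proof.* For a compactly supported Hamiltonian $F$ on $U$, the flow of $(1-\tau)F$ on $Y$ is complete and covers the flow of $F$. Hence we may place $Z$ wherever we wish. Fix $\varepsilon>0$ with $4n\varepsilon\le\varepsilon_0$ and $8\varepsilon<1-A$. We use the round ball
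$$B=\{\mu_1+\tau\le A\}=\Big\{\pi|\zeta|^2\le \frac{A-\tau}{1-\tau}\Big\}.$$
Set
$$\tau_0=\min\{A,(n-1)(1-A-4\varepsilon)\},\qquad \tau_1=(n-1)(1-A-3\varepsilon),$$
$$a=\max\Big\{\frac14,\frac{A-\tau_0}{1-\tau_0}\Big\},\qquad D_0=U(a).$$
Then
$$B\cap\{\tau\ge\tau_0\}\subset\{\zeta\in D_0\}.\tag{1}$$

**Step 1: a half-turn.** Let $(\theta,h)$ be coordinates on the square $(-\frac12,\frac12)^2$. Mapping concentric circles to nested rounded rectangles, as in [Tr] and [Sc, §3.1], gives an area-preserving embedding $e$ of $U(1-\varepsilon)$ into the square with
$$h(e(\zeta))<\pi|\zeta|^2-\tfrac12+\varepsilon.\tag{2}$$
Extend $e$ to a larger disk $D=U(b)$, $b<1$, so that its image is a centrally symmetric convex disk in the square. Inequality (2) persists, since $h<\frac12$.

The central symmetry induces an involution $R$ of $D$. By the equivariant Moser argument, $R$ is symplectically conjugate to a half-turn. It therefore extends to a Hamiltonian diffeomorphism generated by a function with values in $[0,\frac12]$ and support near $D$. Adding (2) for $\zeta$ and for $R\zeta$ gives
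$$\pi|R\zeta|^2>1-\pi|\zeta|^2-2\varepsilon\qquad(\zeta\in D).\tag{3}$$

Put $D_1=R(D_0)$. Choose $b'$ with $1-(1-b)(1-A)<b'<1$. Place $Z$ outside $U(b')$, and take $R$ supported in $U(b')$.

**Step 2: a factorization on the surface.** We construct $P\in\mathrm{Ham}(S)$ which is the identity on $D$, has trajectory $\alpha$, and factors as
$$P=r\,p_1\,p_0.\tag{4}$$
Here $p_i$ is generated by a Hamiltonian supported away from $D_i$, and $r$ by a Hamiltonian of length at most $(2a-1+4\varepsilon)_+N$.

First let $\alpha=x_j$. Regard $\theta$ as a coordinate on $\mathbb R/\mathbb Z$, and choose a closed annulus $\{|h|\le h_0\}$, $h_0<\frac12$, containing $e(D)$ in its interior. Extend $e^{-1}$ to an embedding of this annulus in $S$ along the simple loop $x_j$. The annulus has area less than one, so Moser's argument in $S\setminus D$ makes the embedding area-preserving.

Take a Hamiltonian $H(h)$ supported inside the annulus, with $|H|\le|h|$ and $H=\pm h$ near $e(D)$. For the appropriate sign, its time-one map $P_j$ is the identity on $D$ and has trajectory $x_j$.

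Put $w=a-\frac12+\varepsilon$. By (2), we have $h<w$ on $D_0$ and $h>-w$ on $D_1$. Split $H$ by a partition of unity in $h$ subordinate to
$$\{h>w\},\qquad\{h<-w\},\qquad\{|h|<w+\varepsilon\}.$$
The last set may be empty. The three flows commute, and the third summand has oscillation at most $2(w+\varepsilon)_+$. This gives (4) for $P_j^{\pm1}$, with commuting factors.

Conjugate these factorizations by words in the $P_j$. Such words fix $D$ pointwise, so we obtain (4), with $N=1$ and commuting factors, for every conjugate of $x_j^{\pm1}$.

For general $\alpha$, multiply $N$ of these maps:
$$P=\prod_{i=1}^N\big(r^{(i)}p_1^{(i)}\big)\,p_0^{(i)}.$$
Each bracket fixes $D_0$ pointwise. Moving the factors $p_0^{(i)}$ to the right thus replaces them by conjugates whose Hamiltonians are still supported away from $D_0$. Next move the factors $r^{(i)}$ to the left. This replaces them by conjugates of the same length, and yields (4).

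All these Hamiltonians are supported in a compact set independent of $\alpha$. Let $S_0\subset S$ be the interior of a compact subsurface which is a deformation retract of $S$, chosen to contain this set and $U(b')$. Put
$$W=\{\zeta\in S_0,\ \tau<b''\},\qquad b'<b''<1.$$

**Step 3: other positions of the ball.** Choose a cutoff $0\le\kappa(\tau)\le1$, equal to one on $[0,b']$ and supported in $[0,b'')$. If $g\in\mathrm{Ham}(S_0)$ is generated by a given Hamiltonian $F$, let $\hat g$ be generated by $\kappa(\tau)(1-\tau)F$.

Put $g_1=\hat R$, so that $\|g_1\|\le\frac12$. On $g_1(B)$ we have $\tau\le A$, and (3) gives
$$\mu_1>(1-\tau)(1-2\varepsilon)-(A-\tau)\ge1-A-2\varepsilon.$$
Also $\mu_1+\tau\le b(1-\tau)+\tau<b'$ there.

For $j\ge2$, the transposition of $z_1$ and $z_j$ is generated by $\frac\pi4|z_1-z_j|^2$, whose values on $Y$ lie in $[0,\frac12]$. Cut this function off radially in $\{\mu_1+\tau<b'\}\subset W$, without changing its flow on $g_1(B)$. Composing with $g_1$ gives $g_j\in\mathrm{Ham}(W)$ such that
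$$\|g_j\|\le1,\qquad g_j(B)\subset\{\mu_j>1-A-2\varepsilon\}.\tag{5}$$

**Step 4: fragmentation.** The map $\psi=\hat r\hat p_1\hat p_0$ covers $P$ on all levels that meet $B$. It therefore preserves $B$ and has trajectory $\alpha$.

Choose $0\le\chi(\tau)\le1$, equal to zero for $\tau\le\tau_0$ and to one for $\tau\ge\tau_1$. If $n=1$, put $\chi=1$ instead. Define $\check r,\check p_1,\check p_0$ by multiplying the Hamiltonians of $\hat r,\hat p_1,\hat p_0$ by $\chi$. By (1), the Hamiltonian of $\check p_0$ is supported away from $B$, and that of $\check p_1$ is supported away from $g_1(B)$. Moreover,
$$\|\check r\|\le(1-\tau_0)(2a-1+4\varepsilon)_+N\le\big((n+1)A-n+4n\varepsilon\big)_+N.\tag{6}$$
Indeed, the middle term vanishes if $a=\frac14$. Otherwise $\tau_0=(n-1)(1-A-4\varepsilon)$ and $(1-\tau_0)(2a-1)=2A-1-\tau_0$.

The remainder $(\check r\check p_1\check p_0)^{-1}\psi$ is the identity if $n=1$. If $n\ge2$, it is generated by an invariant Hamiltonian $F$ supported in $\{\tau\le\tau_1\}$. At each point of this set, some $\mu_j$ with $j\ge2$ is at most $1-A-3\varepsilon$. Choose functions $\chi_2,\dots,\chi_n$ of $(\mu_2,\dots,\mu_n)$ which sum to one on this set, with $\chi_j$ supported in $\{\mu_j<1-A-2\varepsilon\}$.

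Let $\Phi_j^t$ be the flow of $(\chi_2+\dots+\chi_j)F$, and let $\Phi_1^t=\mathrm{id}$. The map $\psi_j=(\Phi^1_{j-1})^{-1}\Phi^1_j$ is generated by $\chi_j\cdot(F_t\circ\Phi^t_{j-1})$. By (5), this Hamiltonian is supported away from $g_j(B)$. We have obtained
$$\psi=\check r\,\check p_1\,\check p_0\,\psi_2\cdots\psi_n.$$

Now apply the usual commutator trick of Hofer geometry. The map
$$\psi'=(g_1^{-1}\check p_1g_1)\,\check p_0\,(g_2^{-1}\psi_2g_2)\cdots(g_n^{-1}\psi_ng_n)$$
is generated by a Hamiltonian supported away from $B$. Hence $\phi=\psi(\psi')^{-1}$ preserves $B$ and has trajectory $\alpha$. Bi-invariance of the Hofer metric gives
$$\|\phi\|\le\|\check r\|+2\sum_{j=1}^n\|g_j\|\le\|\check r\|+2n-1.$$
Together with (6), this proves the proposition. $\square$

### 2.2. An arbitrary hypersurface

Normalize $d^c$ so that $\omega=dd^c\log|z|^2$ in homogeneous coordinates. Let $f_K$ be a reduced equation of $K$, and put
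$$\Theta=\frac1k\log\frac{|f_K|^2}{|z|^{2k}}.$$
Then $\Theta\to-\infty$ at $K$, and the Poincaré–Lelong formula reads
$$\omega+dd^c\Theta=\tfrac1k[K].\tag{7}$$

A generic line $C$ meets $K$ transversally in $k$ smooth points, and $\pi_1(C\setminus K)\to G$ is onto by Zariski's theorem [Di, Ch. 4]. The line meets every component of $K$. So every $\alpha\in G$ lifts to a product of $|\alpha|$ conjugates of the loops around these points and their inverses.

Choose unitary coordinates with $C=\{z_2=\dots=z_n=0\}$ and $[0:1:0:\dots:0]\in K$. Identify $Y$ symplectically with $\{z_0\ne0\}$ by
$$z\mapsto\Big[\sqrt{1/\pi-|z|^2}:z\Big].$$
The ratio $z_1/z_0$ depends only on $\zeta$. Thus, for a suitable $Z$, the set $Y_Z$ is the preimage of $C\setminus K$ under the projection to $[z_0:z_1]$.

Fix $A<c<1$, and apply Proposition 4 with capacity $A/c$. We claim that $(W,c\omega)$ embeds symplectically in $M$ by a map homotopic to the projection.

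Put $T_s[z]=[z_0:z_1:sz_2:\dots:sz_n]$. For small $s>0$ we have $T_s(\overline W)\subset M$, and $T_s|_W$ is homotopic in $M$ to the projection. Write $(T_s)_*\omega=\omega+dd^cu$, with $u$ smooth on $X$. We use the standard gluing of Kähler potentials by a regularized maximum:
$$v=\operatorname{max}_{\rm reg}\{cu+(1-c)\Theta+\mathrm{const},\ 0\}.$$
By (7), the first entry is a potential on $M$ for $c(T_s)_*\omega$ relative to $\omega$. For a large constant, $v$ equals this entry near $T_s(\overline W)$. It vanishes near $K$. Hence $\omega+dd^cv$ is Kähler and equals $c(T_s)_*\omega$ near $T_s(\overline W)$. The Moser isotopy for the family $\omega+t\,dd^cv$ has compact support in $M$. This proves the claim.

Rescaling the form by $c$ rescales capacities and Hofer norms by $c$. We obtain a single ball of capacity $A$ in $M$ which can be carried along every $\alpha$ with energy at most
$$\big((n+1)A-nc+c\varepsilon_0\big)_+|\alpha|+2n-1.$$
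Letting $c\to1$ and $\varepsilon_0\to0$ proves the upper bound in Theorem 1. $\square$

## 3. Construction of quasimorphisms $\rho_q$

A real function $r$ on a group is a *quasimorphism* if its *defect* $\sup|r(gh)-r(g)-r(h)|$ is finite. It is *homogeneous* if $r(g^j)=jr(g)$ for all $j\in\mathbb Z$, and it is then conjugation-invariant. The *homogenization* $\lim_j r(g^j)/j$ of a quasimorphism is a homogeneous quasimorphism at bounded distance from it.

Let $A>n/(n+1)$, and let $B\subset M$ be any ball of capacity at least $A$. Fix
$$\frac1{n+1}<a<\frac An,\qquad \delta=(n+1)a-1>0.$$
In the coordinates of the ball, let $L=\{\mu_1=\dots=\mu_n=a\}\subset\operatorname{int}B$.

We make $L$ monotone by inflating along $K$. Take a convex function $\chi$ which is constant near $-\infty$ and satisfies $\chi(x)=x$ for $x$ above a very negative number. By (7), the form $\eta=\omega+dd^c\chi(\Theta)$ is smooth, nonnegative and supported as close to $K$ as we wish. The Kähler form
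$$\omega_\delta=\omega+\delta\eta$$
agrees with $\omega$ on $B$ and gives lines area $(n+1)a$.

The group $H_2(X,L)$ is generated by a line and the $n$ coordinate disks $\beta_i\subset B$. The latter have area $a$ and Maslov index two. Thus $L$ is monotone in $(X,\omega_\delta)$.

### 3.1. The torus in an arbitrary ball

The *potential* $\mathcal W_L$ is the Laurent polynomial with integer coefficients that counts Maslov two holomorphic disks through a point of $L$, according to their boundary classes. We need two results about it.

- Suppose that a monotone Lagrangian $L$ has a neighborhood symplectomorphic to a neighborhood of the zero section of $T^*L$, with $L$ as the zero section. A Maslov two class with nonzero disk count keeps positive area when transported along any Lagrangian isotopy inside this neighborhood [STV, Theorem 2.2].
- For each $d$, the constant term of $\mathcal W_L^d$ is the same for all monotone Lagrangian tori in a given closed monotone symplectic manifold [To, Corollary 1.2].

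**Lemma 5.** *For a suitable spin structure,*
$$\mathcal W_L=y_1+\dots+y_n+(y_1\cdots y_n)^{-1}.$$

*Proof.* Suppose that the class $\sum v_i\beta_i+m[\text{line}]$ has Maslov index two and nonzero count. Put $s=\sum v_i$, so that $s=1-m(n+1)$. Apply the first result to the product tori in the interior of $B$ minus the coordinate hyperplanes. After passing to the closure, it gives
$$\sum v_ix_i+m(n+1)a\ge0\qquad\text{whenever } x_i\ge0,\ \ \sum x_i\le A.$$

Evaluate this at the vertices of the simplex. The origin gives $m\ge0$. If $m=0$, then all $v_i\ge0$, so the class is one of the $\beta_i$. If $m>0$, then $A>na$ implies $nv_i>s-1$. Hence $nv_i\ge s$ for every $i$, and summing forces equality. Therefore
$$\mathcal W_L=\sum_i c_iy_i+\sum_{j\ge1}d_j(y_1\cdots y_n)^{-j}.$$

By Moser's theorem, $(X,\omega_\delta)$ contains a Clifford torus, whose potential is the one in the statement [Ch]. Comparing constant terms of $(n+1)$-st powers gives $d_1c_1\cdots c_n=1$. So $c_i=\pm1$, and after a change of spin structure $c_i=d_1=1$.

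Suppose that $j>1$ is minimal with $d_j\neq0$. Then the constant terms of the $(nj+1)$-st powers of the two potentials differ by $d_j(nj+1)!/(j!)^n$. This is a contradiction. $\square$

*Remark.* If $B$ is equivalent to a round ball in $(X,\omega_\delta)$, then $L$ is itself a Clifford torus, and neither [STV] nor [To] is needed. For $n\le2$ this is always the case (see [Mc] for $n=2$).

Let $\Lambda=\mathbb C[T^{\pm1}]$, with $\deg T=-2$. At a critical point of the potential, the Floer homology of a monotone torus is the Clifford algebra of the Hessian [Ch, BC, Sh]. The point $(1,\dots,1)$ is critical for $\mathcal W_L$, and the Hessian there has determinant $n+1$. Thus $HF_*(L)$ is a nondegenerate Clifford algebra over $\Lambda$, whose unit $1$ has degree $n$. Graded commutators with its generators act as contractions. Iterating them, we see that
$$\text{every nonzero homogeneous element generates } HF_*(L)\text{ as a two-sided ideal.}\tag{8}$$

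### 3.2. A twisted action filtration

We recall monotone Lagrangian Floer theory in $(X,\omega_\delta)$ from [LZ, Za]. For a nondegenerate Hamiltonian $H$, the complex $CF_*(H)$ is spanned by capped chords from $L$ to $L$. Cappings of equal area are identified, and the complex is finite-dimensional in each degree. The action of a capped chord $x$ is
$$\mathcal A_H(x)=\int_0^1H_t(x(t))\,dt-\omega_\delta(\text{capping}).$$
Continuation maps identify the homology with $HF_*(L)$.

The differential, the continuation maps and the product count solutions $u$ of Floer's equation with boundary on $L$. Their energies satisfy
$$\mathcal A(\text{output})\le\sum\mathcal A(\text{inputs})-E(u)+c,\tag{9}$$
up to arbitrarily small errors from perturbation. The constant $c$ is as follows.

- For the differential, $c=0$.
- For continuation from $H$ to $H'$, we have $c=\int_0^1\max(H'_t-H_t)\,dt$.
- For the product $CF(H)\otimes CF(H')\to CF(H'')$, we have $c=0$ when the path of $H''$ is homotopic, with fixed endpoints, to the product of the other two paths. Such a homotopy supplies a flat Hamiltonian connection.

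Finally, for $\bar H_t=-H_{1-t}$, reversal of chords identifies $CF_{n-*}(\bar H)$ with the dual of $CF_*(H)$ and changes the signs of the actions.

We take all Hamiltonians, homotopies and connections to be compactly supported in $M$. We take all almost complex structures to be standard near $K$. This leaves enough freedom for transversality. Indeed, all solutions and disk bubbles pass through a neighborhood of $L$, while sphere bubbles have Maslov index at least four and are excluded by dimension.

Given finitely many such data, we choose $\eta$ supported in a neighborhood $V$ of $K$ in which they reduce to the standard Cauchy–Riemann equation. The equations do not depend on this choice. Neither do the actions, since by (7) the integral of $\eta$ over a capping is its intersection number with $K$ divided by $k$.

Every chord $x$ lies in $M$ and has endpoints in $B$. It therefore defines an element $[x]\in\pi_1(M,B)=G$.

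**Lemma 6** (compare [PS]). *Let $u$ be one of the solutions above, and let $m=u\cdot K$. Then $m\ge0$ and $E(u)\ge\delta m/k$. The class of the output differs from the class of the input, or from the product of the classes of the inputs, by an element of norm at most $m$.*

*Proof.* The map $u$ is holomorphic on $u^{-1}(V)$, and its boundary and ends avoid $K$. So it meets $K$ at finitely many points, each with positive multiplicity. By (7),
$$E(u)\ge\int_{u^{-1}(V)}u^*\omega_\delta\ge\delta\int u^*\eta=\frac{\delta m}k.$$

Near each intersection point, translate $u$ by a small generic vector in an affine chart. The point splits into transverse intersections with the smooth part of $K$, as many as its multiplicity. Thus the boundary loop of the compactified domain is a product of $m$ meridians. This loop consists of the chords and of arcs in $L\subset B$. $\square$

Call $f:G\to\mathbb R$ *admissible* if $f(1)=0$ and
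$$|f(\alpha)-f(\beta)|\le\frac\delta k\,|\alpha^{-1}\beta|.$$
Define the *twisted action*
$$\mathcal A_H^f(x)=\mathcal A_H(x)+f([x]).$$
For a nonzero homogeneous $b\in HF_*(L)$, let $c_f(b,H)$ be the minimum, over cycles representing $b$, of the largest twisted action occurring in the cycle. Put $c_f(H)=c_f(1,H)$.

By Lemma 6, the term $-E(u)$ in (9) absorbs the change of $f$ along a strip. Hence the differential does not increase the twisted action, and continuation gives
$$\int_0^1\min(H'_t-H_t)\,dt\le c_f(b,H')-c_f(b,H)\le\int_0^1\max(H'_t-H_t)\,dt.\tag{10}$$
We extend $c_f$ to degenerate Hamiltonians by continuity.

If all chords of $H$ have the same class $\alpha$, then
$$c_f(H)=c_0(H)+f(\alpha).\tag{11}$$
For nondegenerate $H$ this is immediate. In general, the chords of a sufficiently $C^\infty$-small perturbation are close to chords of $H$ by compactness, so they also have class $\alpha$.

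Put
$$r_f(H)=c_f(H)-c_{-f}(H).$$
By (11), $r_f(0)=0$. So (10) implies
$$|r_f(H)|\le\operatorname{length}(H).\tag{12}$$

*Proof of the lower bound in Theorem 1.* Suppose that $H$ generates a map which preserves $B$ and has trajectory $\alpha$. All its chords have class $\alpha$. The function $f=\frac\delta k|\cdot|$ is admissible, so (11) and (12) give
$$\frac{2\delta}k|\alpha|\le\operatorname{length}(H).$$
As $a\to A/n$, we have $\delta\to((n+1)A-n)/n$. Since $B$ was arbitrary, the bound follows. $\square$

### 3.3. The quasimorphism property

Let $\mathcal P$ be the group of Hamiltonian paths in $M$ starting at the identity, with pointwise multiplication. We identify paths with their Hamiltonians and write the product as $H\#H'$.

**Proposition 7.** *Let $f$ be an admissible homogeneous quasimorphism. Then $c_f$ is a quasimorphism on $\mathcal P$. Replacing $B$ by another ball of capacity at least $A$, with the same $a$, changes $c_f$ by a bounded function.*

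*Proof.* Let $\Delta$ be the defect of $f$. All constants below are independent of the Hamiltonians.

**Step I: comparison of classes.** Lemma 6 and (9) give
$$c_f(bb',H'')\le c_f(b,H)+c_f(b',H')+\Delta\tag{13}$$
whenever $bb'\ne0$ and $H''$ is homotopic to $H\#H'$. We deduce that for each degree $d$ there is a constant $C_d$ with
$$|c_f(b,H)-c_f(H)|\le C_d\qquad\text{for all } 0\ne b\in HF_d(L).\tag{14}$$

First, $c_f(b,H)\le c_f(H)+c_f(b,0)+\Delta$. The function $c_f(\cdot,0)$ is bounded above on the finite-dimensional space $HF_d(L)$, which gives one inequality.

For the other, (8) provides finitely many pairs of homogeneous classes $(e_i,e_i')$, independent of $b$, such that $1$ is a complex linear combination of the products $e_ibe_i'$. One can take pairs from a homogeneous $\Lambda$-basis and adjust their degrees by powers of $T$. Applying (13) twice gives
$$c_f(H)\le c_f(b,H)+\max_i\big(c_f(e_i,0)+c_f(e_i',0)\big)+2\Delta.$$

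**Step II: duality.** Since $f(\alpha^{-1})=-f(\alpha)$, reversal of chords also changes the signs of the twisted actions. The unit survives in the quotient of $CF(\bar H)$ by the subcomplex of twisted action less than $c_f(\bar H)$. The dual of this quotient is the subcomplex of $CF(H)$ of twisted action at most $-c_f(\bar H)$. That subcomplex therefore contains a cycle of degree zero pairing nontrivially with the unit.

The class $b$ of this cycle is nonzero and satisfies $c_f(b,H)\le-c_f(\bar H)$. By (14),
$$c_f(H)+c_f(\bar H)\le C_0.$$
The path of $\bar H'$ is homotopic to the inverse of the path of $H'$. Hence (13) gives
$$c_f(H)\le c_f(H\#H')+c_f(\bar H')+\Delta\le c_f(H\#H')-c_f(H')+C_0+\Delta.$$
Together with $c_f(H\#H')\le c_f(H)+c_f(H')+\Delta$, this proves the first assertion.

**Step III: change of ball.** Let $L'$ and $c_f'$ come from another ball. We use the closed–open and open–closed maps, with the following properties [Sh, §2]. The map $\mathcal{CO}_L:QH(X;\Lambda)\to HF(L)$ is a unital algebra homomorphism. It sends the first Chern class to $\mathcal W_L(1,\dots,1)\,T$ times the unit. The map $\mathcal{OC}_L$ is its adjoint under Poincaré duality.

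Quantum multiplication by the first Chern class splits $QH(\mathbb{CP}^n;\Lambda)$ into $n+1$ orthogonal eigenspaces of rank one, spanned by idempotents. By Lemma 5, the tori $L$ and $L'$ select the same eigenvalue. So both closed–open maps send one idempotent $e$ to the unit and kill the others. The map $\mathcal{OC}_{L'}$ is therefore nonzero, with image in $\Lambda e$. It follows that
$$\Psi=\mathcal{CO}_L\circ\mathcal{OC}_{L'}\ne0.$$

By (13), at the cost of a bounded error we may reparametrize $H$ to vanish near $t=0,1$. In the strip $\mathbb R\times[0,1]$, glue the two edges along $-1\le s\le1$. The result is an annulus with one strip-like end on each boundary circle. Counting solutions of Floer's equation for $H$ on it, with boundary conditions $L'$ and $L$, defines a chain map. The usual gluing argument shows that it induces $\Psi$.

The connection $H_t\,dt$ is flat, so (9) holds with a constant independent of $H$. The proof of Lemma 6 applies to the annulus. It shows that the output class differs from a conjugate of the input class by an element of norm at most $kE(u)/\delta$. Since $f$ is conjugation-invariant,
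$$c_f(\Psi b,H)\le c_f'(b,H)+\mathrm{const}$$
for a fixed homogeneous $b$ with $\Psi b\ne0$. Now (14) gives $c_f\le c_f'+\mathrm{const}$. The reverse inequality follows by symmetry. $\square$

*Proof of Theorem 2.* The quasimorphism $q$ takes finitely many values on meridians. So multiplying by a meridian changes $q$ by a bounded amount, and $f=sq$ is admissible for small $s>0$. By Proposition 7, $r_f/(2s)$ is a quasimorphism on $\mathcal P$. Its homogenization $\rho_q$ does not depend on the ball.

Suppose that $H$ generates a map preserving a ball of capacity at least $A$, with trajectory $\alpha$. Compute $\rho_q$ using this ball. By (11), $r_f(H^{\#j})=2sj\,q(\alpha)$. Hence $\rho_q(H)=q(\alpha)$.

In particular, $\rho_q$ vanishes on loops. A homogeneous quasimorphism which vanishes on a normal subgroup descends to the quotient. So $\rho_q$ is defined on $\mathrm{Ham}(M)$ and has the first and third properties.

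By (12), $|\rho_q(\phi)|\le\|\phi\|/(2s)$. If $\Delta'$ is the defect of $\rho_q$, then for every $j\ge1$,
$$j\,|\rho_q(\phi)-\rho_q(\psi)|\le|\rho_q(\phi^{-j}\psi^j)|+\Delta'.\tag{15}$$
Bi-invariance gives $\|\phi^{-j}\psi^j\|\le j\|\phi^{-1}\psi\|$. Dividing (15) by $j$ and letting $j\to\infty$ proves the Lipschitz property.

Finally, suppose that $H$ generates a map $\phi$ which is $C^0$-close to the identity. Close up the trajectory of each point by a short path depending continuously on that point. The resulting loops are all freely homotopic, and they are constant near infinity, so they are contractible. For a chord of $L$, the short path lies in $B$. Thus every chord has trivial class, and $r_f(H)=0$ by (11).

Consequently $\rho_q$ is bounded on a $C^0$-neighborhood of the identity. For each fixed $j$, the map $\phi^{-j}\psi^j$ lies in this neighborhood when $\psi$ is close enough to $\phi$. Now (15) implies continuity. This last step is Shtern's criterion, as used in [EPP]. $\square$

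## 4. Discussion

### 4.1. Other domains

For the lower bound, the hypersurface served only to control the class of the boundary of a Floer strip by its energy. Such control is available for any smooth domain.

*Proof of Theorem 3.* Take a presentation with $k-1$ generators, and let $W$ be the set constructed in Proposition 4. Slightly enlarging $W$ and rounding corners gives a compact regular neighborhood $N_0\subset X$ of a graph, with free fundamental group of rank $k-1$. Its complement is simply connected by general position.

Represent the relators by disjoint circles in $\partial N_0$. Since $2n\ge6$, they bound disjoint embedded disks outside $\operatorname{int}N_0$. Adding neighborhoods of these disks produces a compact domain $N$ with the required fundamental group. Let $|\cdot|$ be the word length with respect to all conjugates of the images of $x_1,\dots,x_k$. Any other finite generating set gives an equivalent norm. Proposition 4 yields $l_A(\alpha)\le2n|\alpha|$ on $\operatorname{int}N$.

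For the lower bound, we show that every smooth disk $u$ in $X$ with boundary in $\operatorname{int}N$ satisfies
$$\big|[\partial u]\big|\le C\operatorname{Area}\big(u|_{u^{-1}(X\setminus N)}\big),\tag{16}$$
where $C$ depends only on $N$.

Triangulate the pair $(X,N)$. Let $\Gamma$ be the union of the cells dual to the simplices of dimension at least two that are not contained in $N$. It is a compact polyhedron of codimension two, disjoint from $N$. Its complement retracts onto the union of $N$ and the one-skeleton, and hence onto $N$.

Let $g$ range over a small ball about the identity in $PU(n+1)$, so that $g\Gamma$ avoids $N$. By the kinematic formula, the average number of intersections of $u$ with $g\Gamma$ is at most a constant times the area in (16). Choose $g$ for which this number is at most the average, and for which all intersections are transverse and lie in top-dimensional cells.

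In $X\setminus\Gamma$, the loop $\partial u$ is freely homotopic to $g^{-1}\partial u$. It is therefore a product of that many conjugates of small loops around the finitely many top-dimensional cells of $\Gamma$. Retracting onto $N$ proves (16).

Now take any ball of capacity $A$ in $\operatorname{int}N$. Repeat Sections 3.1 and 3.2 with $a=1/(n+1)$ and the form $\omega$, using Floer data that are standard outside $N$. Strips are holomorphic there, so the area in (16) is at most their energy. Thus (16) replaces Lemma 6, and the argument applies to $f=|\cdot|/C$. It gives $l_A(\alpha)\ge2|\alpha|/C$. $\square$

### 4.2. The stable spectrum

The two slopes in Theorem 1 differ by the factor $nk/2$. They agree for the annulus, where the upper bound is that of [Kh1]. In general we have not determined $\lim_j l_A(\alpha^j)/j$ exactly. Theorem 1 does show that, whenever $\lim_j|\alpha^j|/j>0$, this limit vanishes for $A\le n/(n+1)$ and is comparable to $A-n/(n+1)$ above that value.

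### 4.3. Closed manifolds

Our lower bounds use a simply connected compactification in which the torus $L$ has nonzero Floer homology. They do not apply to closed manifolds. We do not know whether the length spectrum of balls can be finite but unbounded on a closed symplectic manifold of dimension at least four.
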